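# The critical anomaly strength of the PNJL model and the disappearance of the critical end point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how the critical end point (CEP) of the three-flavor Polyakov–Nambu–Jona-Lasinio (PNJL) model disappears when the 't Hooft coupling $g_D$ is weakened. The threshold follows from closed equations that do not involve the gluonic potential. For the standard parameters it is $0.490$ times the vacuum coupling. At and below it we prove that there is no first order transition and no CEP for $0<T\le100$ MeV and $\mu\le331$ MeV, with the Polyakov loop and the strange quark treated self-consistently. Above it the CEP leaves the $\mu$ axis according to a square root law, for which we give the coefficient and the first correction. In this limit its temperature is exactly three times that of the NJL model.

## 1. The critical end point and the strength of the anomaly

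Instantons are screened in hot and dense matter, so the U$_A$(1) breaking interaction may be weaker near the chiral transition than in the vacuum. In the PNJL model this can decide whether a CEP exists. Costa et al. [1, 2] found that the CEP descends to the $\mu$ axis and is lost as $|g_D|$ decreases. With other parameters, Fukushima [3] found that a reduction by 35% removes it, and Bratovic, Hatsuda and Weise [4] located the threshold at about $0.71$ of the vacuum coupling.

These results are numerical. We know of no analytic determination of the threshold, nor of a proof that the CEP cannot survive at finite temperature once the cold transition is smooth. The latter is not automatic, because mixing with the Polyakov loop softens the chiral mode.

We use the model of Ref. [1],

$$
\mathcal L=\bar q(i\gamma^\mu D_\mu-\hat m)q+\frac{g_S}{2}\sum_{a=0}^8\big[(\bar q\lambda^aq)^2+(\bar qi\gamma_5\lambda^aq)^2\big]+g_D\sum_\pm\det[\bar q(1\pm\gamma_5)q]-\mathcal U,
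$$

with the potential of Ref. [5],

$$
\frac{\mathcal U}{T^4}=-\frac{a(T)}2\bar\Phi\Phi+b_3\frac{T_0^3}{T^3}\ln\big[1-6\bar\Phi\Phi+4(\Phi^3+\bar\Phi^3)-3(\bar\Phi\Phi)^2\big].
$$

Here $a(T)=3.51-2.47\,T_0/T+15.2\,(T_0/T)^2$, $b_3=-1.75$ and $T_0=270$ MeV. The quark sector has $\Lambda=602.3$ MeV, $m=m_u=m_d=5.5$ MeV, $m_s=140.7$ MeV, $g_S\Lambda^2=3.67$ and $g_D\Lambda^5=-12.36\,r$. Thus $r=1$ is the vacuum coupling.

We work at mean field level, with homogeneous, isospin symmetric condensates of the vacuum sign. The cutoff acts on the vacuum integrals only, and $\mu$ is the quark chemical potential. We obtain three results.

**(I) Threshold.** There is a critical strength $r_c=0.490$, that is $g_D\Lambda^5=-6.06$, independent of $\mathcal U$. Cold matter has a first order transition for $r_c<r\le1$. For $0\le r\le r_c$ it has none up to $\mu=0.55\Lambda$.

**(II) Absence of a CEP.** Let $0\le r\le r_c$, $0<T\le\Lambda/6$ and $0\le\mu\le0.55\Lambda$, and take $\Phi=\bar\Phi$ as in Refs. [4, 5]. Then the gap equations have exactly one solution. It is a nondegenerate minimum and is smooth in $T$ and $\mu$.

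**(III) Law of disappearance.** As $r\downarrow r_c$, with $\Phi$ and $\bar\Phi$ independent or equal,

$$
T_{\rm CEP}^2\Big(1+\frac{T_{\rm CEP}}{607\ {\rm MeV}}\Big)=(275\ {\rm MeV})^2\,(r-r_c)+O(T_{\rm CEP}^4),\qquad \frac{T^{\rm PNJL}_{\rm CEP}}{T^{\rm NJL}_{\rm CEP}}\to3 .
$$

All numbers below are values of explicit elementary expressions and can be checked by substitution.

## 2. The gap equations and their stability

We set $\Lambda=1$ and define $s=-\pi^2\langle\bar uu\rangle/3$ and $s_s=-\pi^2\langle\bar ss\rangle/3$. The couplings become $\alpha=6g_S/\pi^2=2.2311$ and $\beta=-18g_D/\pi^4=2.2840\,r$. The constituent masses are

$$
M=m+Gs,\qquad G=\alpha+\beta s_s,\qquad M_s=m_s+\alpha s_s+\beta s^2 .
$$

With $W=\pi^2\mathcal U/3$ and $E=\sqrt{k^2+M_f^2}$, the grand potential multiplied by $\pi^2/3$ is

$$
\Omega=W+\alpha s^2+\tfrac12\alpha s_s^2+2\beta s^2s_s-\sum_{f=u,d,s}\Big[\int_0^1k^2E\,dk+\int_0^\infty k^2L(E)\,dk\Big],
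$$

$$
L(E)=\frac T3\Big[\ln N\Big(\frac{E-\mu}T\Big)+\ln\bar N\Big(\frac{E+\mu}T\Big)\Big].
$$

Here $N(u)=1+3\Phi w+3\bar\Phi w^2+w^3$ with $w=e^{-u}$, and $\bar N$ has $\Phi$ and $\bar\Phi$ interchanged.

The occupation number $f=-\frac13(\ln N)'$ decreases from 1 to 0. Let $X$ be the random variable with $\Pr(X>u)=f(u)$, which has zero mean, and put $Y=\mu+TX$. The identity $\ln N(-u)=3u+\ln\bar N(u)$ gives $L(E)=\langle(|Y|-E)_+\rangle$. Each medium integral is therefore an average of its cold value over the Fermi energy $|Y|$. This is Maldague's device for the electron gas [6], here including antiquarks and the Polyakov loop.

With $\nu=-L'$ we define

$$
g=\int_M^\infty k\,\nu\,dE,\qquad h=\int_M^\infty\frac{\nu}{k}\,dE,\qquad\frac{\partial g}{\partial M}=-Mh .
$$

For a Fermi sphere with momentum $p=M\sinh\eta$ and energy $\varepsilon=M\cosh\eta$, these equal $g_0=\frac12(p\varepsilon-M^2\eta)$ and $h_0=\eta$. With $E_\Lambda=\sqrt{1+M^2}$, the vacuum integrals are

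$$
J=\tfrac12\big[E_\Lambda-M^2\operatorname{arsinh}(1/M)\big],\qquad h_\Lambda=\operatorname{arsinh}(1/M)-E_\Lambda^{-1}.
$$

The function $\sigma=MJ$ satisfies

$$
\sigma'=J-M^2h_\Lambda,\qquad\sigma''=-M(3h_\Lambda-E_\Lambda^{-3}),\qquad\sigma'''=-3h_\Lambda+E_\Lambda^{-3}+3E_\Lambda^{-5}.
$$

Now take $\Phi=\bar\Phi$. Then $\partial_\Phi L=Tq$, where

$$
q(E)=\hat q\Big(\frac{E-\mu}T\Big)+\hat q\Big(\frac{E+\mu}T\Big),\qquad\hat q(u)=\frac1{2\cosh u+3\Phi-1}.
$$

Put $Q=\int_0^\infty q\,dk$ and $S=\int_0^\infty k^2q\,dk$, and let a subscript $s$ denote evaluation at $M_s$. The gap equations are

$$
s=M(J-g),\qquad s_s=M_s(J_s-g_s),\qquad W'=T(2S+S_s).\tag{1}
$$

At a solution, the second variation of $\Omega$ is

$$
v^{\mathsf T}V^{-1}v-2\chi\,\delta M^2-\chi_s\,\delta M_s^2+2T(2MQ\,\delta M+M_sQ_s\,\delta M_s)\,\delta\Phi+C\,\delta\Phi^2 ,
$$

$$
v=\begin{pmatrix}2\delta M\\ \delta M_s\end{pmatrix},\qquad V=\begin{pmatrix}2G&2\beta s\\2\beta s&\alpha\end{pmatrix}>0,\qquad\chi=\sigma'-g+M^2h .
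$$

Since $L$ is concave in $\Phi$, we have $C\ge W''$.

Assume $C>0$ and choose a positive $\tilde\chi\ge\chi_s+11M_s^2T^2Q_s^2/C$ with $\alpha\tilde\chi<1$. We minimize over $\delta\Phi$, use $(y_1+y_2)^2\le1.1y_1^2+11y_2^2$, and then minimize over $\delta M_s$. The form is positive definite if $\chi+M^2F<(G+2\beta^2s^2\hat\chi)^{-1}$, where $\hat\chi=\tilde\chi/(1-\alpha\tilde\chi)$. By (1), this condition reads

$$
h+F<h_\Lambda+\frac m{GM^3}-c(\tilde\chi),\tag{2}
$$

$$
F=\frac{2.2\,T^2Q^2}{C},\qquad c(\tilde\chi)=\frac{2\beta^2(1-m/M)^2\,\hat\chi}{G^3(G+2\beta^2s^2\hat\chi)} .
$$

The term $F$ is the back-reaction of the Polyakov loop, and $c$ is that of the strange quark.

## 3. The critical anomaly strength

At $T=0$ the Polyakov loop drops out. For $\mu<M_s$ the strange condensate is $s_s=\Sigma(x)$, where $x=\beta s^2$ and $\Sigma=\sigma(m_s+x+\alpha\Sigma)$. We call these solutions the cold branch.

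For $0\le x\le0.05$ one has $0.768\le M_s\le0.84$, and there $0.124<\sigma'<0.143$, $|\sigma''|<0.28$ and $|\sigma'''|<0.71$. Differentiating the equation for $\Sigma$, starting with $\Sigma'=\sigma'/(1-\alpha\sigma')$, gives

$$
0.239<\Sigma<0.25,\qquad0.17<\Sigma'<0.21,\qquad|\Sigma''|<0.89,\qquad|\Sigma'''|<7 .\tag{3}
$$

As $x=\beta(M-m)^2/G^2$, these bounds apply for $\beta\le1.13$, $M\le0.5$, and also for $\beta\le2.29$, $M\le0.31$.

We label the cold branch by $M$, which fixes $s$ and $G$. The Fermi momentum then follows from

$$
J-g_0=\int_p^1\frac{k^2dk}E=\frac{1-m/M}G .\tag{4}
$$

Let $\mathcal D=M\,d/dM$ and define

$$
\zeta=\frac m{GM^3}-c(\sigma'_s),\qquad\Xi=h_\Lambda+\zeta-\eta,\qquad B=\coth\eta-E_\Lambda^{-3}+\mathcal D\zeta .
$$

One has $d(s/M)/dM=M\zeta$ and $dh_\Lambda/dM=-1/(ME_\Lambda^3)$. Differentiating (4) therefore gives

$$
\frac{d\mu}{dM}=-\frac{M\,\Xi}p,\qquad\frac{d\Xi}{dM}=\frac BM+\frac{M\,\Xi}{p^2}.\tag{5}
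$$

**$B$ increases with $M$.** Let $\beta\le1.13$ and $0.2\le M\le0.5$. Then $m/GM^3\ge0.029$ and $c\le0.014$, so $\zeta>0$. By (4), $p$ and $\eta$ decrease with $M$. It remains to show that $\mathcal D^2\zeta>0$.

Put $\omega=2\beta x\Sigma'/G\le0.011$ and $\varrho=\mathcal D\ln s=M/[(M-m)(1+\omega)]\le1.05$. Then

$$
\mathcal D\ln G=\omega\varrho,\qquad\mathcal Dx=2x\varrho,\qquad c=\frac{2\beta^2(1-m/M)^2\,\Sigma'}{G^4(1+\omega)} .
$$

The chain rule and (3) give $|\mathcal D\ln\Sigma'|\le0.56$, $|\mathcal D^2x|\le0.23$, $|\mathcal D^2\ln\Sigma'|\le2$ and $|\mathcal D^2\ln G|\le0.04$. Hence $|\mathcal D\ln c|\le1$ and $|\mathcal D^2\ln c|\le3$, and

$$
\mathcal D^2\zeta\ge8.9\times0.029-4\times0.014>0 .
$$

**$\Xi$ decreases with $\beta$ at fixed $M$.** Since $\partial_\beta G=(\Sigma+x\Sigma')/(1+\omega)>0$, the term $m/GM^3$ falls and $\eta$ rises. The factors $\beta^2$, $\Sigma'$, $G^{-4}$ and $(1+\omega)^{-1}$ of $c$ give $\beta\,\partial_\beta\ln c\ge2-0.27-0.9-0.05>0$.

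**The threshold.** A cold critical point solves $\Xi=B=0$. These equations, together with (4), have the solution

$$
\beta_c=1.120,\qquad M_c=0.3035,\qquad\eta=1.0696,\qquad M_s=0.7909,\qquad G=2.5031 .
$$

To check it, note that at this point

- $J=0.43466$ and $g_0=0.04717$;
- $h_\Lambda=0.9509$, $m/GM^3=0.1305$ and $c=0.0118$;
- $\coth\eta=1.267$, $E_\Lambda^{-3}=0.876$ and $\mathcal D\zeta=-0.391$.

In physical units $\mu_c=297.7$ MeV, $p_c=235.0$ MeV and $r_c=0.490$.

By (5), the derivative of $\Xi\exp(-\int M\,dM/p^2)$ has the sign of $B$. At $\beta_c$ it is negative below $M_c$ and positive above, so $M_c$ is the only zero of $\Xi$. Monotonicity in $\beta$ then gives

$$
\Xi\ge0\qquad\text{for }\beta\le\beta_c,\ M\ge0.2 .\tag{6}
$$

Steps 1 and 3 of the next section also hold at $T=0$. They show that all solutions with $\mu\le0.55$ have $M_s>\mu$ and $M<0.5$, and that $\Xi>0$ for $M\le0.2$. Thus $\mu(M)$ is strictly monotonic for $r\le r_c$.

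For $r_c<r\le1$ we have $\Xi(M_c)<0$. There $\mu$ decreases with the density, and the Maxwell construction gives a first order transition. This establishes (I).

For the parameters of Ref. [3], the same equations give $\beta_c\simeq1.12$ against a vacuum value $1.717$. This reproduces the 35% reduction found there numerically.

## 4. Absence of a critical end point below the threshold

We now prove (II) by showing that every solution satisfies (2). The mechanism is that smearing the Fermi surface lowers $h$ at fixed $g$, and that this gain exceeds both back-reactions. Throughout, $\beta\le\beta_c<1.13$, $T\le1/6$ and $\mu\le0.55$.

### Step 1. Bounds on the solutions

Since $\sigma<1/3$, we have $G<2.61$. Equation (1) implies $1-m/M\le GJ$, so $M<0.55$ and $\beta s^2<0.046$. The strange equation gives in the same way $M_s<0.84$. Repeating the argument,

$$
G<2.515,\qquad M<0.5 .
$$

Let $\xi=1+3\Phi$, $\lambda=\pi^2|b_3|T_0^3/3=0.5186$ and $A=a(T)T^3/(|b_3|T_0^3)\le3.14$. Then

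$$
W'=\lambda T\Phi\Big[\frac{12}{(1-\Phi)\xi}-A\Big],\qquad W''=\lambda T\Big[\frac3{(1-\Phi)^2}+\frac9{\xi^2}-A\Big]>0 .
$$

Equation (1) forces $\Phi>0$. With $2\cos\theta=3\Phi-1$ one has $\hat Q=\int\hat q\,du=\theta/\sin\theta$. Hence

$$
\hat Q\sqrt\xi=\frac{\theta}{\sin(\theta/2)}\le\hat Q_0=\frac{4\pi}{3\sqrt3}.
$$

Using $kE\le E^2$ and $\hat q\le\hat q|_{\Phi=0}$, each flavor has $S\le T\hat Q_0(\mu^2+5\pi^2T^2/27)\le0.855\,T$. The last equation in (1) then gives

$$
\Phi\le\tfrac34T\le\tfrac18,\qquad C\ge\lambda T(\xi^2+9\xi^{-2}-1.14)\ge2.85\,T .\tag{7}
$$

It follows that $\langle X^2\rangle=(\pi^2-2\theta^2)/3<1$. For every mass, $g\le g|_{M=0}=\langle Y^2\rangle/2<0.1652$. As $J>0.29$ for masses below $0.84$, both condensates stay away from zero.

For the strange quark we use $f\le\Phi w+2\Phi w^2+w^3$ and $\hat q\le4w/3$. The integrals become Bessel functions, which obey $K_0(z)\le\sqrt{\pi/2z}\,e^{-z}$ and $K_1(z)\le(1+\frac3{8z})\sqrt{\pi/2z}\,e^{-z}$. For masses $M_s\ge0.74$ this gives

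$$
g_s\le0.0044,\qquad M_sg_s\le0.0033,\qquad\frac{M_s^2h_s}{T^2}\le0.91,\qquad\frac{M_s^2Q_s^2}T\le0.137 .\tag{8}
$$

With $\Phi\le3T/4$, each of these bounds is largest at $M_s=0.74$, $\mu=0.55$, $T=1/6$, where it was evaluated.

Smaller strange masses do not occur. A solution must have $g_s\ge t(M_s)$, where $t=J_s-(1-m_s/M_s)/\alpha$. Both $g_s$ and $t$ are convex in $M_s^2$. The tangent to $t$ at $M_s=0.74$ takes the values $0.1659$ at $M_s=0$ and $0.0115$ at $M_s=0.74$, while $g_s$ is at most $0.1652$ and $0.0044$ at these points. So $g_s<t$ on the whole interval, and $M_s>0.74$.

Consequently $s_s>0.232$, $2\beta^2/G^4\le0.0661$ and $\sigma_s'\le0.151$. By (7) and (8) we may take $\tilde\chi=\sigma_s'+1.45\,T^2\le0.192$. Since $\partial c/\partial\hat\chi\le2\beta^2/G^4$,

$$
c(\tilde\chi)\le c(\sigma_s')+0.26\,T^2,\qquad c(\tilde\chi)<0.023 .\tag{9}
$$

### Step 2. The back-reaction of the Polyakov loop

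Write $Q$ as the integral of $\hat q((Y-\mu)/T)$ over the real $Y$ axis, against the measure $d[\operatorname{sgn}Y\,(Y^2-M^2)_+^{1/2}]$. An interval of length $l$ has measure at most $\sqrt{l(l+2M)}$. The sets $\{\hat q>\tau\}$, for $0<\tau<1/\xi$, are intervals whose lengths integrate to $T\hat Q$. The Cauchy–Schwarz inequality in $\tau$ gives

$$
Q^2\le T\hat Q\,(T\hat Q+2M/\xi).
$$

We now use $\hat Q\le\hat Q_0/\sqrt\xi$ and (7). The minima of $\xi(\xi^2+9\xi^{-2}-1.14)$ and $\xi^{3/2}(\xi^2+9\xi^{-2}-1.14)$ exceed $7.5$ and $8.6$, respectively. Therefore

$$
F\le(0.56+2.39M)\,T^2 .\tag{10}
$$

### Step 3. A comparison with the Fermi sphere, and small masses

Choose any reference Fermi sphere $(p,\varepsilon,\eta)$ for the mass $M$. Regard $g_0$ and $h_0$ as functions of the Fermi energy that vanish below $M$, and define

$$
\Delta(Y)=\eta-h_0(Y)+\frac{g_0(Y)-g_0(\varepsilon)}{p^2}.
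$$

For $Y>M$, with $k=\sqrt{Y^2-M^2}$,

$$
\Delta'=(Y-\varepsilon)\,\varphi(Y),\qquad\varphi=\frac{Y+\varepsilon}{kp^2}.
$$

As $\Delta(\varepsilon)=0$, we have $\Delta\ge0$. Averaging over $Y$ gives the identity

$$
h=\eta+\frac{g-g_0(\varepsilon)}{p^2}-D,\qquad D=\langle\Delta(|Y|)\rangle\ge0 .\tag{11}
$$

The sign of $D$ is an instance of the bathtub principle [7].

For $M\le0.2$ the sign is all we need. By (9) and (10), $F+c<0.06$. Moreover $\eta-h_\Lambda\le1+\ln[(p+\varepsilon)/2]$.

- For $M\le0.17$, the choice $p=0.62$ has $g_0>0.17>g$. Then $h-h_\Lambda<0.55$, while $m/GM^3>0.73$.
- For $0.17\le M\le0.2$, the choice $p=0.48$ has $J-g_0<0.375$, while $J-g=(1-m/M)/G>0.376$. Then $h-h_\Lambda<0.31$, while $m/GM^3>0.45$.

In both cases (2) holds.

### Step 4. Reduction to the cold branch

Let $M\ge0.2$. At fixed $M$, the quantities $G$, $s$, $M_s$ and $c_0=c(\sigma_s')$ are functions of $z=s_s$, with $0<dM_s/dz\le\alpha$. We mark with a bar the point of the cold branch with the same $M$ and $\beta$.

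The function $z-\sigma(M_s)$ is increasing. It equals $-M_sg_s<0$ at our solution and vanishes at $\bar z$. Thus $z<\bar z$ and $G\le\bar G$, and

$$
\bar g-g=\Big(1-\frac mM\Big)\Big(\frac1G-\frac1{\bar G}\Big)\ge0.15\,\beta(\bar z-z).
$$

Since $|\sigma_s''|\le0.3$,

$$
-\frac{dc_0}{dz}\le\frac{4\beta c_0}G+\frac{2\beta^2}{G^4}\,\frac{\alpha|\sigma''_s|}{(1-\alpha\sigma'_s)^2}\le0.12\,\beta .
$$

In (11) we choose $p=\max(\bar p,\,M\sinh h_\Lambda)$. Then $g_0(\varepsilon)\ge\bar g$. By (6) and $\bar\zeta>0$, also $h_\Lambda\le\eta\le h_\Lambda+\bar\zeta$.

We shall see in Step 5 that $p\le0.465$. So $(\bar g-g)/p^2\ge0.69\,\beta(\bar z-z)$, which exceeds $c_0(z)-c_0(\bar z)$. Equation (11) becomes

$$
h\le h_\Lambda+\frac m{GM^3}-c_0(z)-D .
$$

By (9) and (10), condition (2) now follows from

$$
D>(0.82+2.39M)\,T^2 .\tag{12}
$$

### Step 5. A lower bound on the thermal gain

We first bound the slope of $\ln[(1-f)/f]$, which is $-f'/[f(1-f)]$. The quantity $-3f'$ is the variance of an occupation number in $\{0,1,2,3\}$ with mean $3f$, so it is at most $9f(1-f)$. On the other hand,

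$$
N^2[-f'-f(1-f)]=2\Phi(1-\Phi)(w^2+w^4)+2(1-\Phi^2)w^3\ge0 .
$$

The slope thus lies between 1 and 3. Together with $f(0)=1/2$ and $\mu\ge0$, this implies:

(a) $X$ lies outside any given interval of length $2u$ with probability at least $2/(e^{3u}+1)$.

(b) $\Pr(Y<-M)\le e^{-M/T}\Pr(Y<M)$.

For $|Y|\le M$ we have $\Delta=\eta-g_0(\varepsilon)/p^2\ge2\eta/3$, because $g_0=M^2\int_0^\eta\sinh^2t\,dt\le p^2\eta/3$. Also $\eta\ge h_\Lambda>0.549$. By (b), the region $Y<M$ contributes to $D$ at least

$$
\tfrac23\,(0.549)\,(1-e^{-1.2})\Pr(Y<M)\ge\tfrac14\Pr(Y<M).
$$

Hence $D\ge\langle\tilde\Delta(Y)\rangle$, where $\tilde\Delta=1/4$ for $Y<M$ and $\tilde\Delta=\min(\Delta,1/4)$ for $Y>M$.

The function $\varphi$ is decreasing. So $\Delta\ge K_-(Y-\varepsilon)^2$ on $[M,\varepsilon]$ and $\Delta\ge K_+(Y-\varepsilon)^2$ on $[\varepsilon,\varepsilon+\frac14]$, with

$$
K_-=\frac\varepsilon{p^3},\qquad K_+=\frac{2\varepsilon+\frac14}{2p^2\sqrt{p^2+\frac14(2\varepsilon+\frac14)}} .
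$$

Suppose $K_+\ge4$. For $\tau<1/4$, the set $\{\tilde\Delta\le\tau\}$ is then an interval of length at most $2\sqrt{\tau/K}$, where $2K^{-1/2}=K_-^{-1/2}+K_+^{-1/2}$. Integrating (a) over $\tau$ and using $T\le1/6$,

$$
\frac D{T^2}\ge K\int_0^{3/\sqrt K}\frac{4u\,du}{e^{3u}+1}\ge K\Big[\frac{\pi^2}{27}-4e^{-9/\sqrt K}\Big(\frac1{\sqrt K}+\frac19\Big)\Big].\tag{13}
$$

It remains to bound $p$. We have $M\sinh h_\Lambda=\cosh(1/E_\Lambda)-E_\Lambda\sinh(1/E_\Lambda)\le1/e<0.37$. By (4), $\bar p\le p_*$ holds on an interval of masses if $\int_{p_*}^1k^2dk/E\le(1-m/M)/2.515$ at its left end.

Both $K_\pm$ decrease with $p$ and increase with $M$. It is therefore enough to evaluate them at $p_*$ and at the left end:

| $M$ | $p_*$ | $\int_{p_*}^1k^2dk/E$ | $\frac{1-m/M}{2.515}$ | $K_+\ge$ | $K\ge$ | $D/T^2\ge$ | $0.82+2.39M\le$ |
|---|---|---|---|---|---|---|---|
| 0.20–0.27 | 0.465 | 0.3776 | 0.3795 | 4.00 | 4.47 | 1.48 | 1.47 |
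| 0.27–0.35 | 0.425 | 0.3823 | 0.3842 | 4.94 | 5.66 | 1.79 | 1.66 |
| 0.35–0.50 | 0.370 | 0.3834 | 0.3872 | 6.87 | 8.20 | 2.34 | 2.02 |

The last two columns prove (12).

### Step 6. Uniqueness

Every solution is thus a nondegenerate minimum. By Step 1, the solutions remain in a compact set on which the condensates do not vanish. The implicit function theorem then shows that they are smooth and that their number is constant over the connected range of $(T,\mu,\beta)$.

At $\beta=\mu=0$ and small $T$ this number is one. Indeed, each vacuum equation $1-m_f/M_f=\alpha J$ has a single simple root, and $\Omega$ is strictly convex in $\Phi$. This proves (II).

## 5. The approach of the critical end point to the μ axis

We now let $\Phi$ and $\bar\Phi$ be independent, and allow any potential of the form $\mathcal U=\mathcal U_0(T)+T\,\mathcal V(\Phi,\bar\Phi,T)$. We assume that $\mathcal V$ is smooth near the origin and center symmetric, and that its quadratic part at $T=0$ is $\kappa\bar\Phi\Phi$ with $\kappa>0$. The potential of Section 1 has $\kappa=6|b_3|T_0^3$, and those of Refs. [3, 8] are also of this form. We follow the confined solution, on which $\Phi,\bar\Phi\to0$ as $T\to0$.

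By Section 3, the cold critical point is the only solution at $(\mu_c,\beta_c)$, so all solutions at nearby parameters lie close to it. There $M<\mu<M_s$. Since $X$ has exponential tails, the thresholds and the strange quarks give exponentially small terms, and the Sommerfeld expansion is smooth up to $T=0$.

With $p=\sqrt{\mu^2-M^2}$, the thermal part of $\Omega$ is

$$
W-\mu p\,T^2\langle X^2\rangle+O(T^3\langle X^3\rangle)+O(T^4).
$$

The third moment vanishes for $\Phi=\bar\Phi$. The second is

$$
\langle X^2\rangle=2\int\big[\tfrac13\ln N-(-u)_+\big]du=\frac{\pi^2}{27}+\hat Q_0(\Phi+\bar\Phi)+\dots
$$

Stationarity gives $\Phi=\bar\Phi=3\hat Q_0\,\mu p\,T/(\pi^2\kappa)$, up to $O(T^2)$. Apart from a constant, the thermal part becomes

$$
-\frac{\pi^2}{27}\,\mu p\,T^2-\frac{16}{9\kappa}\,\mu^2p^2\,T^3+O(T^4).
$$

After eliminating $s_s$, the light gap equation $\partial\Omega/\partial M=0$ reads

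$$
\Gamma\equiv\frac sM-J+g_0+\frac{\pi^2\mu}{54p}\,T^2+\frac{16\mu^2}{9\kappa}\,T^3+O(T^4)=0 .
$$

We solve it for $\mu$ and evaluate $\Xi_T=M^{-1}\partial_M\Gamma$, using $\partial_\mu g_0=p$ and $\partial_\mu\eta=1/p$. The result is

$$
\Xi_T(M,\beta)=\Xi(M,\beta)+\frac{\pi^2\mu}{27p^3}\,T^2\Big(1+\frac T{T_*}\Big)+O(T^4),\qquad T_*=\frac{\pi^2\kappa}{48\,\mu p}.
$$

As in (5), an isotherm bends backwards exactly where $\Xi_T<0$. The first order line therefore ends when the minimum of $\Xi_T$ over $M$ reaches zero.

At the cold critical point $\Xi''=B'/M>0$, and

$$
\gamma\equiv-\partial_\beta\Xi=\Big[\frac{1-m/M}{G^2p^2}+\frac m{G^2M^3}\Big]\partial_\beta G+\partial_\beta c=1.069\times0.2452+0.0159=0.278 .
$$

The implicit function theorem, applied to $\Xi_T=\partial_M\Xi_T=0$, then gives a single curve of end points:

$$
T_{\rm CEP}^2\Big(1+\frac{T_{\rm CEP}}{T_*}\Big)=\frac{27\,\gamma\,p_c^3}{\pi^2\mu_c}\,(\beta-\beta_c)+O(T_{\rm CEP}^4).\tag{14}
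$$

Inserting the values of Section 3 gives the law stated in (III). Its leading term is the same for all potentials in the class. The gluonic sector first appears through $T_*$.

In the NJL model $\langle X^2\rangle=\pi^2/3$, and there is no term of order $T^3$. The threshold is unchanged, while the right side of (14) is divided by nine. Hence

$$
\frac{T^{\rm PNJL}_{\rm CEP}}{T^{\rm NJL}_{\rm CEP}}=3\Big[1-\frac{3\,T^{\rm NJL}_{\rm CEP}}{2T_*}+O(r-r_c)\Big],
$$

which completes (III).

It is known that $\Phi=0$ turns the quark distribution into a Fermi function at temperature $T/3$ [9], and a related enhancement of the pairing temperature was computed in Ref. [10]. Equation (14) shows that the self-consistent CEP attains the factor three at threshold and falls below it immediately afterwards. This is consistent with the ratio of about two found numerically for two flavors at the vacuum couplings [11].

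Equation (14) is only asymptotic. Extrapolated to $r=1$ it gives 173 MeV, against 155.8 MeV in Ref. [1].

Finally, (II) holds for each value of $g_D$ separately. It therefore also covers any smooth screening law $g_D(T,\mu)$ that stays below the threshold. It does not cover $T>100$ MeV, $\mu>331$ MeV or $\Phi\ne\bar\Phi$. Extending it to higher temperatures will require keeping the growth of $\Phi$ in the bound (13), and is left for future work.
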